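# Rapid decay for extensions with hyperbolic kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garncarek proved that an extension $1\to N\to G\to Q\to 1$ has property RD if $Q$ has RD and $N$ has RD for the length induced from $G$. We show that the second hypothesis is automatic when $N$ is a non-elementary hyperbolic group, whatever the extension. For relatively hyperbolic kernels we reduce it to the peripheral subgroups. For a class of kernels that includes locally free groups and all subgroups of hyperbolic or right-angled Artin groups, we reduce it to the growth of abelian subgroups. The main tool is a Haagerup-type inequality in which word length is replaced by the logarithm of the size of the support.

## 1. Introduction

For a finite subset $A$ of a discrete group, let $\rho(A)$ be the least constant such that
$$\|f*g\|_2\le \rho(A)\|f\|_2\|g\|_2$$
for all $f$ supported in $A$ and all $g\in\ell^2$. This constant is monotone in $A$, invariant under left and right translations, and independent of the ambient group. We have $\rho(A)\le |A|^{1/2}$, with equality if $A$ lies in an amenable subgroup.

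A discrete group has *property RD with exponent $s$* for a length $\ell$ if the $\ell$-balls satisfy $\rho(B(R))=O(R^s)$ for $R\ge1$. When no length is named, a word length is meant. For locally compact groups, which we assume second countable, we use the definition in [Ga].

### Known results

Free groups [Ha] and hyperbolic groups [Jo, dlH] have RD, and so do groups hyperbolic relative to subgroups with RD [DS]. Jolissaint's extension theorem [Jo] requires a polynomially distorted kernel. The best general extension theorem is the following.

**Theorem (Garncarek [Ga, Theorem 4.1]).** *Let $1\to N\to G\to Q\to1$ be an exact sequence of compactly generated groups. If $Q$ has RD, and $N$ has RD for the restriction of a word length of $G$, then $G$ has RD.*

For discrete groups the hypothesis on $N$ is necessary, so the remaining problem is to decide when it holds. It does not follow from RD for the word length of $N$, because $N$ may be exponentially distorted. Garncarek notes in [Ga, §5] that, beyond polynomial distortion, he can check it only if $N$ is amenable or lies in a group already known to have RD.

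For distorted hyperbolic kernels, the known cases use the geometry of a larger group.

- Free-by-cyclic groups $F_n\rtimes\mathbb Z$ have RD, by a description of their relatively hyperbolic structure [GL, Corollary 1.2]. See [DK] for the history of that description and its extension to mapping tori of torsion-free hyperbolic groups.
- Closed surface kernels are covered by combining Garncarek's theorem with RD for mapping class groups [BM].

The more recent theorem of Chatterji and Gautero on graphs of groups [CG] again assumes a form of polynomial distortion. To my knowledge, RD was not known for general semidirect products $F_n\rtimes F_k$.

### New results

In Theorems A and B, $G$ is a compactly generated locally compact group with word length $\ell$, $N$ is a finitely generated discrete normal subgroup, and $Q=G/N$.

**Theorem A.** *If $N$ is hyperbolic and not virtually cyclic, then $N$ has RD with exponent $5$ for $\ell$. Hence $G$ has RD whenever $Q$ does. If $G$ is discrete and $Q$ has RD with exponent $s$, then $G$ has RD with exponent $s+5$.*

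Nothing is assumed about the distortion, the outer action, or the splitting of the extension. In particular, the following groups have RD:

- every group $F_n\rtimes F_k$;
- every group with a finite series of normal subgroups whose factors are non-elementary hyperbolic;
- the preimage in $\operatorname{Aut}(F_n)$ of every finitely generated subgroup of $\operatorname{Out}(F_n)$ that has RD.

Section 7 shows that Theorem A fails for $N=\mathbb Z$.

**Theorem B.** *Suppose that $N$ is not virtually cyclic and is hyperbolic relative to subgroups $P_1,\dots,P_m$ of infinite index. Suppose that $G$ permutes the $N$-conjugacy classes of the $P_i$. If every $P_i$ has RD with exponent $s\ge\frac12$ for $\ell$, then $N$ has RD with exponent $s+\frac92$ for $\ell$, and $G$ has RD whenever $Q$ does.*

*In particular, if $G$ is discrete and $Q$ has RD, then $G$ has RD if and only if every $P_i$ has RD for $\ell$.*

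The next theorem allows infinitely generated kernels.

**Theorem C.** *Let $G$ be finitely generated, and let $N$ be a normal subgroup such that $G/N$ has RD. Suppose that some finite-index subgroup of $N$ is locally free, or embeds in a hyperbolic group, or embeds in a finitely generated right-angled Artin group. Then $G$ has RD if and only if there is a polynomial $p$ such that*
$$|H\cap B_G(R)|\le p(R)$$
*for every abelian subgroup $H\le N$ and every $R\ge1$.*

All three theorems rest on Theorem 3.1 below. For hyperbolic groups it gives the following inequality, which involves no length function.

**Theorem D.** *For every hyperbolic group $\Gamma$ there is a constant $C$ such that, for every finite $A\subset\Gamma$ and all $f,g,h$ supported in $A$,*
$$\Big|\sum_{x,y}f(x)g(y)h(xy)\Big|\le C\log^{9/2}(2+|A|)\,\max_E|A\cap E|^{1/2}\,\|f\|_2\|g\|_2\|h\|_2 ,$$
*where $E$ ranges over the cosets of cyclic subgroups.*

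**Sources of ideas.** The principle that periodicity is the only obstruction, up to powers of $\log|A|$, comes from Razborov's theorem on triple products in free groups [Ra]; see also [DeS]. Lemma 2.1(c) isolates the Cauchy–Schwarz step of the centroid method [DS, BM, Sa]. Lemma 2.3 is the random-order argument behind Cohen's least-element lists [Co]. Lemma 5.1 is modelled on Alibegović's estimate for $\operatorname{Out}(F_n)$ [Al].

## 2. Families of triangles

A *triangle* in a discrete group $\Gamma$ is a triple $(p_1,p_2,p_3)\in\Gamma^3$, taken up to simultaneous left translation. Its *sides* are $x_{ij}=p_i^{-1}p_j$. We regard $x_{ij}$ and $x_{ji}=x_{ij}^{-1}$ as two descriptions of the same side.

A *family* is a finite nonempty set $\mathcal T$ of triangles. Let $\Lambda(\mathcal T)$ be the least constant such that
$$\sum_{\mathcal T}f(x_{12})g(x_{23})h(x_{13})\le\Lambda(\mathcal T)\|f\|_2\|g\|_2\|h\|_2$$
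for all nonnegative $f,g,h$. Renumbering the vertices does not change $\Lambda$.

A *label* is any function on $\mathcal T$. A side *leaves $D$ possibilities* for a label if the label takes at most $D$ values on each subfamily on which that side is constant. This property passes to subfamilies.

**Lemma 2.1.**

(a) *If $Z$ is the set of values of $x_{12}$, then $\Lambda(\mathcal T)\le\rho(Z)$.*

(b) *If $\mathcal T$ is split into $n$ classes, then some class $\mathcal T'$ satisfies $\Lambda(\mathcal T)\le n\Lambda(\mathcal T')$.*

(c) *If two different sides leave $D$ and $D'$ possibilities for a label, then some level set $\mathcal T'$ of the label satisfies $\Lambda(\mathcal T)\le\sqrt{DD'}\,\Lambda(\mathcal T')$.*

*Proof.* For (a), the sum is at most $\langle (f1_Z)*g,h\rangle$. Part (b) holds because $\Lambda$ is subadditive.

For (c), say the sides are $x_{12}$ and $x_{23}$. For each level set $\mathcal T_a$, let $f_a$ and $g_a$ be the restrictions of $f$ and $g$ to the values of these sides on $\mathcal T_a$. Then $\sum_a\|f_a\|_2^2\le D\|f\|_2^2$ and $\sum_a\|g_a\|_2^2\le D'\|g\|_2^2$. The sum over $\mathcal T$ is at most
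$$\max_a\Lambda(\mathcal T_a)\,\|h\|_2\sum_a\|f_a\|_2\|g_a\|_2,$$
and Cauchy–Schwarz finishes the proof. ∎

We call an application of (c) *fixing the label, at cost $\sqrt{DD'}$*.

**Lemma 2.2.** *Let $\ell$ be a length on $\Gamma$ with finite balls, and let $\mathcal T_R$ be the family of triangles whose sides all have length at most $R$. If $\Lambda(\mathcal T_R)\le CR^s$ for all $R\ge1$, then $\Gamma$ has RD with exponent $s$ for $\ell$.*

*Proof.* If $f,g$ are supported in $B(R)$, then $\|f*g\|_2\le C(2R)^s\|f\|_2\|g\|_2$. Hence, for $f$ supported in $B(R)$,
$$\|f^{*2^k}\|_2\le C(2^kR)^s\|f^{*2^{k-1}}\|_2^2,$$
and by induction
$$\|f^{*2^k}\|_2^{2^{-k}}\le\|f\|_2\prod_{j=1}^k\big(C2^{js}R^s\big)^{2^{-j}}.$$
The right side tends to $4^sCR^s\|f\|_2$. If $f$ is self-adjoint, the left side tends to its operator norm, because the canonical trace of $C_r^*(\Gamma)$ is faithful. A general $f$ equals $f_1+if_2$, where the $f_j$ are self-adjoint, supported in $B(R)$, and satisfy $\|f_j\|_2\le\|f\|_2$. ∎

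**Lemma 2.3.** *Suppose we are given $n$ chains, under inclusion, of nonempty subsets of a finite set $V$. There is a total order on $V$ for which the members of each chain have at most $\log_2(n(|V|+1))$ distinct minima.*

*Proof.* Order $V$ uniformly at random. For a given chain, list $V$ as $v_1,v_2,\dots$ so that the members of the chain are initial segments of the list. The number of minima is at most the number $\xi$ of indices $j$ with $v_j=\min\{v_1,\dots,v_j\}$. These events are independent and have probabilities $1/j$. Therefore
$$\mathbb E\,2^\xi=\prod_{j\le|V|}(1+1/j)=|V|+1.$$
For some order, the sum of $2^\xi$ over the $n$ chains is thus at most $n(|V|+1)$. ∎

## 3. The localisation theorem

Let $\Gamma$ act on a connected graph $X$ with metric $d$ and base vertex $o$. Write
$$(x|y)_w=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big).$$
We assume that $X$ is $\delta$-hyperbolic, meaning that
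$$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$$
for all points of $X$. Applying this twice shows that geodesics $\gamma,\gamma'$ from $w$ to $y,y'$ satisfy
$$d(\gamma(s),\gamma'(s))\le4\delta\qquad\text{for }0\le s\le(y|y')_w.\tag{1}$$
We write $|c|=d(o,c)$ and omit the subscript $o$ from Gromov products. In these expressions a group element $x$ stands for the vertex $xo$.

A *centre system* assigns to all $g,h\in\Gamma$ a set of vertices $I(g,h)=I(h,g)$, with $I(kg,kh)=kI(g,h)$, such that for some constants $K,M$:

- **(C1)** $(go|ho)_c\le K$ for every $c\in I(g,h)$;
- **(C2)** for each $t$, at most $M$ vertices of $I(g,h)$ lie at distance $t$ from $go$;
- **(C3)** $I(p_1,p_2)\cap I(p_2,p_3)\cap I(p_1,p_3)\neq\emptyset$ for all $p_1,p_2,p_3\in\Gamma$.

For example, in a tree the vertex sets of the segments $[go,ho]$ form a centre system.

A set $Y\subset\Gamma$ is *$(\varepsilon,r)$-sliding* if there are a geodesic $\alpha:[0,r]\to X$ and numbers $\tau_g\in[0,\varepsilon r]$ such that
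$$d\big(g\alpha(s),\alpha(s+\tau_g)\big)\le16\delta\qquad(g\in Y,\ 0\le s\le r-\tau_g).$$

**Theorem 3.1.** *Suppose that the action has a centre system, and let $0<\varepsilon<1$ and $r_0\ge1$. There is a constant $C$ with the following property. Every family $\mathcal T$ has a subfamily $\mathcal T'$ with*
$$\Lambda(\mathcal T)\le C\log^{9/2}(2+|\mathcal T|)\,\Lambda(\mathcal T')$$
*such that, after renumbering the vertices, the set $Z$ of values of $x_{12}$ on $\mathcal T'$ satisfies one of the following for some $x_0\in Z$:*

(i) *$Zx_0^{-1}$ fixes a vertex of $I(1,x_0)$;*

(ii) *$Zx_0^{-1}$ is $(\varepsilon,r)$-sliding for some $r\ge r_0$.*

*Proof.* Put $L=\log(2+|\mathcal T|)$ and $K_1=K+2\delta$. Implied constants depend only on $\delta,K,M,\varepsilon,r_0$. We pass repeatedly to subfamilies using Lemma 2.1, keeping $L$ unchanged.

Let $A$ be the set of all values of all $x_{ij}$ with $i\ne j$, so that $|A|\le6|\mathcal T|$. For each triangle, choose a representative and a vertex $c$ as in (C3). Define labels $c_i=p_i^{-1}c$ and $t_i=|c_i|$. Then
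$$c_i\in I(1,x_{ij}),\qquad x_{ij}c_j=c_i,\qquad 0\le t_i+t_j-|x_{ij}|\le2K.\tag{2}$$
Consequently, for $\{i,j,k\}=\{1,2,3\}$,
$$(x_{ij}|x_{ik})=\tfrac12\big(|x_{ij}|+|x_{ik}|-|x_{jk}|\big)\le t_i+K.\tag{3}$$

**Step 1. Fix a direction at each vertex.** For $x\in A$ and $s\le|x|$, put
$$\Sigma(x,s)=\{z\in A:(x|z)\ge s\}.$$
For each $x$, these sets contain $x$ and form a chain. By Lemma 2.3 we can order $A$ so that each function $s\mapsto\min\Sigma(x,s)$ takes $O(L)$ values. This function is monotone, so its level sets are $O(L)$ intervals.

For a vertex $c$, put
$$\Sigma(c)=\{z\in A:(c|z)\ge|c|-K-\delta\}.$$
If $x\in A$ and $c\in I(1,x)$, then $(c|x)=|c|-(o|xo)_c\ge|c|-K$. Hyperbolicity gives
$$\Sigma(x,|c|-K)\subset\Sigma(c)\subset\Sigma(x,|c|-K_1).\tag{4}$$
For such $c$, define $z(c)=\min\Sigma(c)$. This depends only on $c$.

We claim that, for each $x\in A$, the function $z$ takes $O(L)$ values on $I(1,x)$. If the two outer sets in (4) have the same minimum, then $z(c)$ is that minimum, which gives $O(L)$ values. Otherwise $|c|-K_1$ and $|c|-K$ lie in different level intervals. This happens for $O(L)$ integers $|c|$, and hence for $O(L)$ vertices $c$ by (C2). The claim follows.

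Thus both sides at vertex $i$ leave $O(L)$ possibilities for the label $z_i=z(c_i)$. Fix $z_1,z_2,z_3$, at total cost $O(L^3)$. The number $q_{ij}=(z_i|x_{ij})$ is now determined by the side $x_{ij}$, and (4) gives
$$q_{ij}\ge t_i-K_1.\tag{5}$$

**Step 2. Two sides locate the centre.** By (3) and hyperbolicity,
$$\min\{q_{ij},q_{ik}\}\le t_i+K_1.$$
Call the side $ij$ of a triangle *ambiguous* if both $q_{ij}>t_i+K_1$ and $q_{ji}>t_j+K_1$. Any two sides share a vertex, so a triangle has at most one ambiguous side. Splitting into three classes and renumbering, we may assume that the sides $13$ and $23$ are never ambiguous.

For $i=1,2$, inequality (5) then gives $|t_i-q_{i3}|\le K_1$ or $|t_3-q_{3i}|\le K_1$. Together with (2), this shows that
$$x_{i3}\text{ leaves }O(1)\text{ possibilities for }t_i\qquad(i=1,2).\tag{6}$$

**Step 3. Fix two reference positions.** The side $x_{12}$ determines the real intervals
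$$J_1=\big[\,|x_{12}|-q_{21}-K_1,\ q_{12}+K_1\big],\qquad J_2=|x_{12}|-J_1.$$
By (2) and (5), $t_i\in J_i$ for $i=1,2$.

Let $V$ be the set of all values of $t_1$ and $t_2$. Apply Lemma 2.3 to the $2|V|$ chains
$$\{V\cap[s,t]\}_{s\le t},\qquad \{V\cap[t,s]\}_{s\ge t}\qquad(t\in V).$$
Let $a_i$ be the minimum of $V\cap J_i$ in the resulting order. The side $x_{12}$ determines $a_i$. Cutting $J_i$ at $t_i$ shows that a given value of $t_i$ allows only $O(L)$ values of $a_i$. By (6), $x_{i3}$ therefore leaves $O(L)$ possibilities for $a_i$. Fix $a_1$ and $a_2$, at total cost $O(L)$.

Put
$$e=e(x_{12})=|x_{12}|-a_1-a_2.$$
Since $a_1\in J_1$ and $a_2\in J_2$, we have
$$a_1\in J_1,\qquad a_1+e\in J_1.\tag{7}$$
Let $e_0=4\max\{r_0,2K_1\}$. Splitting into two classes, we may assume that $|e|\le e_0$ throughout, or that $|e|>e_0$ throughout.

**Step 4. The case $|e|\le e_0$.** By (2), $t_1+t_2$ takes $O(1)$ values. By (6), each of $x_{13}$ and $x_{23}$ then leaves $O(1)$ possibilities for the pair $(t_1,t_2)$. Fix this pair. By (C2), both sides at vertex $i$ now leave $M$ possibilities for $c_i$, for $i=1,2$. Fix $c_1$ and $c_2$. These operations cost $O(1)$.

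Every remaining value $x$ of $x_{12}$ satisfies $xc_2=c_1$ and $c_1\in I(1,x)$. So (i) holds.

**Step 5. The case $|e|>e_0$: fix the scale of $e$.** Let $r$ be the power of $2$ with $2r\le|e|<4r$. It is determined by $x_{12}$, and $r\ge\max\{r_0,2K_1\}$.

Put $u_1=t_1-a_1$ and $u_2=a_2-t_2$. By (2), $e\le u_1-u_2\le e+2K$. Hence
$$r\le|u_1-u_2|\le5r.$$
Let $W$ be the set of all values of $u_1$ and $u_2$, and put $\mu(u,s)=|W\cap(u-s,u+s)|$. The open intervals of radius $r/2$ about $u_1$ and $u_2$ are disjoint. Both lie in the open interval of radius $8r$ about either point. So for at least one $i\in\{1,2\}$,
$$\mu(u_i,8r)\ge2\mu(u_i,r/2).\tag{8}$$
Splitting into two classes, we may assume that the same $i$ works throughout.

For fixed $u\in W$, the function $\mu(u,\cdot)$ is nondecreasing with values in $[1,|W|]$. Thus, for a given value of $u_i$, inequality (8) holds for at most $4\log_2|W|$ powers of two $r$. By (6), $x_{i3}$ leaves $O(L)$ possibilities for $r$. Fix $r$, at cost $O(L^{1/2})$.

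Splitting into $O(1)$ further classes, we may assume that the sign $\eta$ of $e$ is constant and that any two values of $|e|$ differ by at most $\varepsilon r$. The total cost of all steps is $O(L^{9/2})$.

**Step 6. Verify (ii).** Let $\gamma_i$ be a geodesic from $o$ to $z_io$. Let $x$ be a remaining value of $x_{12}$, and suppose that
$$|x|-q_{21}\le t\le q_{12}.$$
By (1), applied at $o$ and at $xo$, the point at distance $t$ from $o$ on a geodesic $[o,xo]$ is within $4\delta$ of both $\gamma_1(t)$ and $x\gamma_2(|x|-t)$.

This range of $t$ is $J_1$ with length $K_1$ removed from each end. By (7) and the inequality $|e|\ge r+2K_1$, it contains $a_1+\eta(K_1+s)$ for all $s\in[0,r]$. So
$$\alpha(s)=\gamma_1\big(a_1+\eta(K_1+s)\big),\qquad 0\le s\le r,$$
is a geodesic that does not depend on $x$, and
$$d\Big(x^{-1}\alpha(s),\ \gamma_2\big(a_2+\eta(|e(x)|-K_1-s)\big)\Big)\le8\delta.\tag{9}$$

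Choose $x_0\in Z$ minimising $|e|$. For $x\in Z$, put $\tau=|e(x)|-|e(x_0)|\in[0,\varepsilon r]$. The pairs $(x_0,s)$ and $(x,s+\tau)$ give the same point of $\gamma_2$ in (9). Therefore
$$d\big(xx_0^{-1}\alpha(s),\alpha(s+\tau)\big)\le16\delta\qquad(0\le s\le r-\tau).$$
This is (ii). ∎

## 4. Relatively hyperbolic groups

An action is *acylindrical* if for every $D$ there are $R_D,M_D$ such that, whenever $d(p,q)\ge R_D$, at most $M_D$ elements move both $p$ and $q$ by at most $D$. An element $h$ is *loxodromic* if its stable length $\|h\|=\lim|h^n|/n$ is positive. We use three standard facts.

- If $d(p,h^2p)>d(p,hp)+2\delta$ for some $p$, then $h$ is loxodromic [CDP, Ch. 9].
- A finite group of isometries has an orbit of diameter bounded in terms of $\delta$ [BH, III.Γ.3.3].
- In an acylindrical action, the centraliser of a loxodromic element is virtually cyclic [DGO, Lemma 6.5 and Corollary 6.6].

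**Lemma 4.1.** *For an acylindrical action there are $r_0,M'$ such that every $(\frac14,r)$-sliding set with $r\ge r_0$ is covered by $M'$ right cosets of a subgroup $\langle h_0\rangle$, where $h_0$ is trivial or loxodromic.*

*Proof.* Let $Y$ be such a set. Put $D=16\delta$ and $D'=4D+2\delta$, and take $r_0\ge\max\{1,2R_{D'}\}$. For $g,h\in Y$ and $s\in\{0,r/2\}$, both $gh\alpha(s)$ and $hg\alpha(s)$ are within $2D$ of $\alpha(s+\tau_g+\tau_h)$.

Suppose that no element of $Y$ is loxodromic. The first fact, with $p=\alpha(0)$, gives $2\tau_h-2D\le\tau_h+D+2\delta$ for $h\in Y$. So $h$ moves $\alpha(0)$ and $\alpha(r/2)$ by at most $\tau_h+D\le D'$. Hence $|Y|\le M_{D'}$.

Otherwise, fix a loxodromic $h\in Y$. For $g\in Y$, the commutator $g^{-1}h^{-1}gh$ moves $\alpha(0)$ and $\alpha(r/2)$ by at most $4D$. So $g^{-1}h^{-1}g$ takes at most $M_{D'}$ values, and $Y$ is covered by $M_{D'}$ right cosets of the centraliser $C(h)$.

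The group $C(h)$ is virtually cyclic with infinite centre. Hence $C(h)=F\rtimes\langle h_0\rangle$, with $F$ finite and $h_0$ loxodromic. By the second fact, $F$ moves some point $p$ by a distance bounded in terms of $\delta$. Since $F$ commutes with $h$, it moves every $h^np$ equally little. Acylindricity now bounds $|F|$ independently of $h$. ∎

Now let $N$ be finitely generated and hyperbolic relative to $P_1,\dots,P_m$. The case $m=0$ is that of a hyperbolic group. Let $S$ be a suitable finite symmetric generating set, with word metric $d_S$ and balls $B_S(n)$. Let $\widehat N$ be the Cayley graph for $S\cup\bigcup_iP_i$. We use the following known results.

- **(R1)** The graph $\widehat N$ is hyperbolic [O1], and the action on it is acylindrical [O2, Proposition 5.2]. Stable lengths of loxodromic elements are bounded below by some $\tau_0>0$ [Bo, Lemma 2.2].
- **(R2)** There is an integer $\nu$ such that every vertex on one side of a geodesic triangle in $\widehat N$ is within $d_S$-distance $\nu$ of a vertex on one of the other two sides [O1, Theorem 3.26].
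- **(R3)** If a geodesic and a quasi-geodesic edge path in $\widehat N$ have the same endpoints, then every vertex of the geodesic is within bounded $d_S$-distance of a vertex of the path. The bound depends only on the quasi-geodesic constants [O1, Proposition 3.15].
- **(R4)** If $N$ is not virtually cyclic and the $P_i$ have infinite index, then $N$ contains two loxodromic elements with disjoint pairs of endpoints, and hence a non-abelian free subgroup (see [O2]).

Form $X$ from $\widehat N$ by adding a vertex for each coset $uP_i$ and joining it by an edge to every element of that coset. Put $o=1$. Geodesics between elements of $N$ avoid the new vertices, since cosets already have diameter at most $1$ in $\widehat N$. Thus the inclusion $\widehat N\subset X$ is an equivariant quasi-isometry that preserves distances in $N$. In particular, $X$ is hyperbolic and the action on $X$ is acylindrical.

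Choose geodesics $[1,x]$ for $x\in N$, and put $[g,h]=g[1,g^{-1}h]$. Let $U(g,h)$ be the set of elements of $N$ within $d_S$-distance $\nu+1$ of a vertex of $[g,h]\cup[h,g]$. Define
$$I(g,h)=U(g,h)\cup\{\text{vertices }uP_i:\ u\in U(g,h),\ 1\le i\le m\}.$$

**Lemma 4.2.** *This is a centre system.*

*Proof.* Symmetry and equivariance are clear. Each vertex of the two geodesics contributes boundedly many vertices to $I(g,h)$, all within distance $\nu+2$ of it. This gives (C1) and (C2).

For (C3), let $w$ be the last vertex of $[p_1,p_2]$ within $d_S$-distance $\nu$ of a vertex of $[p_1,p_3]$. Let $w'$ be the next vertex, or put $w'=w$ if $w=p_2$. By (R2), $w'$ is within $d_S$-distance $\nu$ of a vertex of $[p_2,p_3]$. If $d_S(w,w')\le1$, then $w$ lies in all three sets. Otherwise $wP_i=w'P_i$ for some $i$, and this vertex lies in all three sets. ∎

Theorem 3.1 and Lemmas 4.1 and 4.2 now give the following, after one more splitting into boundedly many classes.

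**Corollary 4.3.** *Every family $\mathcal T$ in $N$ has a subfamily $\mathcal T'$ with*
$$\Lambda(\mathcal T)\le C\log^{9/2}(2+|\mathcal T|)\,\Lambda(\mathcal T'),$$
*where $C$ is independent of $\mathcal T$, such that the following holds after renumbering the vertices. The set $Z$ of values of $x_{12}$ on $\mathcal T'$ contains an element $x_0$ for which either*

(a) *$Zx_0^{-1}\subset\langle h\rangle$, with $h$ trivial or loxodromic; or*

(b) *$Zx_0^{-1}\subset uP_iu^{-1}$ for some $i$ and some $u\in U(1,x_0)$.*

**Proof of Theorem D.** Apply Corollary 4.3, with $m=0$, to the triangles with $x_{12},x_{23},x_{13}\in A$. Only (a) can occur. So $Z$ or $Z^{-1}$ lies in $A\cap E$ for some coset $E$ of a cyclic subgroup. By Lemma 2.1(a), $\Lambda(\mathcal T')\le|Z|^{1/2}\le|A\cap E|^{1/2}$. ∎

## 5. Proofs of Theorems A and B

Let $G$, $N$ and the $P_i$ be as in Theorem B, and keep the notation of Section 4. The length $\ell$ comes from a relatively compact symmetric generating set $S_G$. Write $B(R)$ for the $\ell$-ball in $G$.

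Let $\Phi$ be the set of automorphisms of $N$ given by conjugation by elements of $S_G$. It is finite, because for each $s\in S$ the map $g\mapsto gsg^{-1}$ is continuous with values in the discrete group $N$. Each $\phi\in\Phi$ permutes the conjugacy classes of the $P_i$. Hence it is bi-Lipschitz on $(N,d)$, and it sends loxodromic elements to loxodromic elements.

We also have
$$\log|N\cap B(R)|=O(R)\qquad(R\ge1).\tag{10}$$
To see this, choose a compact symmetric neighbourhood $V$ of $1$ containing $S_G$, and a finite set $F$ with $V^2\subset FV$. Then $V^n\subset F^{n-1}V$, and each left translate of $V$ contains at most $|N\cap V^2|$ elements of $N$.

The next two lemmas control the two cases of Corollary 4.3.

**Lemma 5.1.** *There is $C$ such that $|j|\le C\ell(h^j)$ for all loxodromic $h\in N$ and all $j\in\mathbb Z$.*

*Proof.* Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. For loxodromic $h$ and $p\in N$, define
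$$b_h(p)=\lim_\omega\big[(p|h^n)-(p|h^{-n})\big]=\tfrac12\lim_\omega\big[d(p,h^{-n})-d(p,h^n)\big].$$
This measures the position of $p$ along the axis of $h$, and $b_h(1)=0$.

*First claim:*
$$\big|b_h(h^jp)-b_h(p)-j\|h\|\big|\le2\delta\qquad(j\in\mathbb Z).\tag{11}$$
Put $q=h^jp$ and
$$\beta(y)=d(p,y)-d(q,y)=2(q|y)_p-d(p,q).$$
Hyperbolicity gives $|\beta(y)-\beta(y')|\le2\delta$ whenever $(y|y')_p\ge d(p,q)$. So $|\beta(h^n)-\beta(h^kp)|\le2\delta$ for all large $n$ and $k$. The numbers
$$\beta(h^kp)=d(p,h^kp)-d(p,h^{k-j}p)$$
have Cesàro limit $j\|h\|$, by telescoping. Hence $\big|\beta(h^n)-j\|h\|\big|\le2\delta$ for large $n$. Replacing $(h,j)$ by $(h^{-1},-j)$ gives $\big|\beta(h^{-n})+j\|h\|\big|\le2\delta$. Since $b_h(q)-b_h(p)=\frac12\lim_\omega[\beta(h^n)-\beta(h^{-n})]$, the claim follows.

*Second claim:* there is $C$, independent of $h$, $p$ and $g$, such that
$$\frac{b_{ghg^{-1}}(gpg^{-1})}{\|ghg^{-1}\|}\ge\frac{b_h(p)}{\|h\|}-C\ell(g)\qquad(g\in G).\tag{12}$$
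We use a standard consequence of the Morse lemma [BS, Theorem 4.4.1]. If the cross-difference
$$\tfrac12\big(d(p,y)+d(q,y')-d(p,y')-d(q,y)\big)$$
is nonnegative, then the cross-difference of the images under a quasi-isometry of $X$ is at least $-D$. Here $D$ depends only on $\delta$ and the quasi-isometry constants. Taking $y=h^{-n}$ and $y'=h^n$, we obtain a single $D$ such that, for all $\phi\in\Phi$,
$$b_h(p)>b_h(q)\quad\Longrightarrow\quad b_{\phi(h)}(\phi(p))\ge b_{\phi(h)}(\phi(q))-D.$$

Let $j$ be the largest integer with $j\|h\|+2\delta<b_h(p)$. By (11), the implication applies with $q=h^j$. Applying (11) to $\phi(h)$ then gives
$$b_{\phi(h)}(\phi(p))\ge j\|\phi(h)\|-2\delta-D.$$
Therefore
$$\frac{b_{\phi(h)}(\phi(p))}{\|\phi(h)\|}\ge j-\frac{2\delta+D}{\tau_0}\ge\frac{b_h(p)}{\|h\|}-1-\frac{4\delta+D}{\tau_0}.$$
Iterating along a shortest word for $g$ proves (12), with $C=1+(4\delta+D)/\tau_0$.

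*Conclusion.* Fix $h$. By (R4) there is a loxodromic $w$ whose attracting endpoint is not an endpoint of $h$. So there is $E$ with $(w^k|h^n)\le E$ for all $k\ge0$ and $n\in\mathbb Z$.

Given $j\ge1$, choose $p=w^k$ with $|p|-|h^j|>E+\delta$. Then $(p|ph^j)>E+\delta$, so hyperbolicity gives $(ph^j|h^n)\le E+\delta$ for all $n$. Thus $b_h(p)\ge-E$ and $b_h(ph^j)\le E+\delta$. By (11),
$$b_h(h^{-j}ph^j)\le E+3\delta-j\|h\|.$$
Now (12), with $g=h^{-j}$, yields
$$j\le C\ell(h^j)+(2E+3\delta)/\|h\|.$$
The last term does not depend on $j$. Replace $j$ by $nj$, use $\ell(h^{nj})\le n\ell(h^j)$, divide by $n$, and let $n\to\infty$. ∎

**Lemma 5.2.** *There is $C$ such that $\ell(u)\le C(1+\ell(x))$ for all $x\in N$ and $u\in U(1,x)$.*

*Proof.* Let $\lambda(x)$ be the supremum of $\ell(w)$ over all vertices $w$ of all geodesics from $1$ to $x$. It is finite by (R3). Since $\ell(y)=O(d_S(1,y))$ on $N$, it suffices to prove that $\lambda(x)=O(1+\ell(x))$.

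Let $w_0,\dots,w_k$ be the vertices of a geodesic from $1$ to $y\in N$, and let $\phi\in\Phi$. Each element $\phi(w_j)^{-1}\phi(w_{j+1})$ has the form $b$ or $bpb^{-1}$, where $b$ lies in a fixed finite set and $p\in\bigcup_i P_i$. Spelling out $b$ in $S$ produces an edge path from $1$ to $\phi(y)$. This path is a quasi-geodesic with uniform constants, and each of its vertices is within bounded $d_S$-distance of some $\phi(w_j)$. Also $\ell(\phi(w_j))\le\ell(w_j)+2$. By (R3), $\lambda(\phi(y))\le\lambda(y)+C_1$ for a constant $C_1$. Hence
$$\lambda(gyg^{-1})\le\lambda(y)+C_1\ell(g)\qquad(g\in G,\ y\in N).\tag{13}$$

By (R4), $N$ has exponential growth. So we can fix $n$ with
$$|B_S(n)|>(2n+4\nu+1)\,|B_S(2\nu)|.$$
Let $w$ be a vertex of a geodesic $\sigma$ from $1$ to $x$. For $s\in B_S(n)$, consider the geodesic quadrilateral with sides
$$\sigma,\qquad[x,xs],\qquad xsx^{-1}\sigma,\qquad[1,xsx^{-1}].$$
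By (R2), applied twice, $w$ is within $d_S$-distance $2\nu$ of a vertex of one of the last three sides.

Call $s$ *bad* if $xsx^{-1}w'\in wB_S(2\nu)$ for some vertex $w'$ of $\sigma$. In that case, since $d(x,w')=d(xs,xsx^{-1}w')$, we have
$$|d(x,w')-d(x,w)|\le n+2\nu.$$
This allows at most $2n+4\nu+1$ vertices $w'$. The pair $(w',xsx^{-1}w')$ determines $s$. By the choice of $n$, some $s\in B_S(n)$ is therefore not bad.

For this $s$, the vertex $w$ is within $d_S$-distance $2\nu$ of a vertex of $[x,xs]$ or of $[1,xsx^{-1}]$. So
$$\ell(w)\le O(1)+\max\{\ell(x)+\lambda(s),\ \lambda(xsx^{-1})\}.$$
By (13) and the finiteness of $B_S(n)$, this is $O(1+\ell(x))$. ∎

**Proof of Theorem B.** Let $R\ge1$, and let $\mathcal T_R$ be the family of triangles in $N$ whose sides lie in $B(R)$. By (10), Corollary 4.3 and Lemma 2.1(a),
$$\Lambda(\mathcal T_R)=O\big(R^{9/2}\rho(Z)\big),$$
where $Z\subset N\cap B(R)$ is as in that corollary.

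In case (a), $Zx_0^{-1}\subset\langle h\rangle\cap B(2R)$. Lemma 5.1 gives $|Z|=O(R)$, so $\rho(Z)=O(R^{1/2})$.

In case (b), Lemma 5.2 gives $\ell(u)=O(R)$. So $u^{-1}Zx_0^{-1}u\subset P_i\cap B(O(R))$, and $\rho(Z)=O(R^s)$ by hypothesis.

Thus $\Lambda(\mathcal T_R)=O(R^{s+9/2})$. By Lemma 2.2, $N$ has RD with exponent $s+\frac92$ for $\ell$. If $Q$ has RD, Garncarek's theorem gives RD for $G$. Conversely, if $G$ is discrete and has RD, then every subgroup has RD for $\ell$, by monotonicity of $\rho$. ∎

**Proof of Theorem A.** Take $m=0$ and $s=\frac12$ in Theorem B. Only the exponent for discrete $G$ remains to be checked.

Let $f$ be supported in $B(R)$, and let $g\in\ell^2(G)$. Write $f_a,g_a$ for their restrictions to the coset $a\in Q$. The support of $f_a$ lies in a translate of $N\cap B(2R)$. Hence, for $b\in Q$,
$$\|(f*g)_b\|_2\le\rho\big(N\cap B(2R)\big)\sum_{a\in Q}\|f_a\|_2\|g_{a^{-1}b}\|_2.$$
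Taking the $\ell^2$-norm over $b$ gives
$$\rho(B(R))\le\rho\big(N\cap B(2R)\big)\,\rho\big(B_Q(R)\big).$$
The first factor is $O(R^5)$, which proves the claim. ∎

## 6. Proof of Theorem C

For a family $\mathcal T$, let $\kappa(\mathcal T)$ be the largest number of values of one side that lie in one coset of an abelian subgroup. Call a group *tame* if there are constants $C,c\ge0$ such that every family in it satisfies
$$\Lambda(\mathcal T)\le C\log^c(2+|\mathcal T|)\,\kappa(\mathcal T)^{1/2}.\tag{14}$$

Abelian groups are tame by Lemma 2.1(a). Hyperbolic groups are tame by that lemma and Corollary 4.3. Subgroups of a tame group are tame with the same constants, because a subgroup meets a coset of an abelian subgroup in the empty set or in another such coset. Every finitely generated free group embeds in $F_2$, so locally free groups are tame as well.

**Lemma 6.1.** *Let $\mathcal T$ be a family on which $x_{12}$ takes values in a coset $Hg$. If $H$ is tame, then $\mathcal T$ satisfies (14) with the constants of $H$. In particular, a group with a tame subgroup of finite index is tame.*

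*Proof.* The label $Hx_{13}=Hgx_{23}$ is determined by each of two sides. Fix it, say equal to $Hw$, at cost $1$. Now replace each triangle $(p_1,p_2,p_3)$ by $(p_1,p_2g^{-1},p_3w^{-1})$. This changes neither $\Lambda$ nor $\kappa$, and all the new sides lie in $H$. So (14) for $H$ applies. For the last assertion, first split the family according to the coset containing $x_{12}$. ∎

**Proposition 6.2.** *Finitely generated right-angled Artin groups are tame.*

*Proof.* Consider a right-angled Artin group on $k$ vertices. A *parabolic* subgroup is a conjugate of the subgroup $\langle\Theta\rangle$ generated by a set of vertices $\Theta$. We use the following facts [AM, §3].

- The intersection of two parabolic subgroups is parabolic.
- A chain of parabolic subgroups has at most $k$ strict inclusions.
- The normaliser of $\langle\Theta\rangle$ is generated by $\Theta$ and the vertices adjacent to every vertex of $\Theta$.

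Also, every abelian subgroup is free abelian of rank at most $k$, since the group acts freely and cocompactly on a CAT(0) cube complex of dimension at most $k$ [BH, II.7].

We induct on the number of non-central vertices. If there are none, the group is abelian. Otherwise write it as $\Gamma=\Gamma_1\times\Gamma_2$, where the graph of $\Gamma_1$ has $k\ge2$ vertices and is not a join.

Consider the subgroups $H\times\Gamma_2$, where $H\le\Gamma_1$ is abelian or a proper parabolic subgroup. They are right-angled Artin groups with fewer non-central vertices, and they fall into finitely many isomorphism types. By induction they are tame with uniform constants. By Lemma 6.1, it suffices to apply Theorem 3.1 so that $Zx_0^{-1}$ always lies in one of them.

Write $\Gamma_1$ as an HNN extension whose stable letter is one of its vertices. Let $\Gamma$ act on the Bass–Serre tree through $\Gamma_1$. Stabilisers in $\Gamma_1$ of points are proper parabolic subgroups, and hence so are pointwise stabilisers of segments. Apply Theorem 3.1 with $\delta=0$, $r_0=1$ and $\varepsilon=1/(4k+8)$. Case (i) gives what we need.

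In case (ii), let $Y$ be the image of $Zx_0^{-1}$ in $\Gamma_1$. Since $\delta=0$, we have exactly $g\alpha(s)=\alpha(s+\tau_g)$ for $g\in Y$. For $0\le j\le2k+2$, put
$$\sigma_j=\alpha\big([r/2-j\varepsilon r,\ r/2+j\varepsilon r]\big),$$
and let $W_j$ be the pointwise stabiliser of $\sigma_j$ in $\Gamma_1$. These subgroups form a descending chain with at most $k$ strict inclusions. So for some $j$ we have $W_{j-1}=W_j=W_{j+1}=:W$.

For $g\in Y$ we have $\sigma_{j-1}\subset g\sigma_j\subset\sigma_{j+1}$, so $gWg^{-1}=W$. For $g,h\in Y$, the elements $gh$ and $hg$ agree on $\sigma_j$, so $g^{-1}h^{-1}gh\in W$.

If $W$ is trivial, then $Y$ generates an abelian subgroup. Otherwise $W$ is a nontrivial proper parabolic subgroup. Its normaliser contains $Y$, and it is a proper parabolic subgroup because the graph of $\Gamma_1$ is not a join. ∎

**Proof of Theorem C.** If $G$ has RD, then every abelian subgroup $H$ satisfies
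$$|H\cap B_G(R)|=\rho\big(H\cap B_G(R)\big)^2\le\rho\big(B_G(R)\big)^2.$$
This gives the polynomial $p$.

Conversely, suppose that $p$ exists. By the results of this section, $N$ is tame. Let $\mathcal T_R$ be the family of triangles in $N$ with sides in $B_G(R)$. Then $\log(2+|\mathcal T_R|)=O(R)$ and $\kappa(\mathcal T_R)\le p(2R)$. By (14) and Lemma 2.2, $N$ has RD for the length induced from $G$. The convolution estimate in the proof of Theorem A does not use finite generation of $N$, and it now gives RD for $G$. ∎

## 7. Virtually cyclic kernels must be excluded

Let $F$ be free on $a,b$, and write $\bar x\in\mathbb Z^2$ for the image of $x\in F$ in the abelianisation. The automorphism $\phi(a)=aba$, $\phi(b)=ba$ acts on $\mathbb Z^2$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Make the set $H=F\times F\times\mathbb Z$ a group by
$$(x,y,n)(x',y',n')=\big(xx',\,yy',\,n+n'+\det(\bar x,\bar y')\big).$$
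The matrix has determinant $1$, so $\phi\times\phi\times\mathrm{id}$ is an automorphism of $H$. Let $G=H\rtimes\mathbb Z$ be its mapping torus.

The element $z=(1,1,1)$ is central in $G$. The quotient $G/\langle z\rangle=(F\times F)\rtimes\mathbb Z$ has RD, by two applications of Theorem A.

The commutator of $(\phi^k(a),1,0)$ and $(1,b,0)$ is $z^{\pm n_k}$, where $n_k$ is the exponent sum of $a$ in $\phi^k(a)$. Hence $\ell(z^{n_k})=O(k)$. Since $n_{k+1}\ge2n_k$, the subset sums of $n_1,\dots,n_k$ are distinct. So $\langle z\rangle$ contains $2^k$ elements of length $O(k^2)$. Its growth in $G$ is superpolynomial, and $G$ does not have RD.

## References

[Al] E. Alibegović, *Translation lengths in Out(Fₙ)*, Geom. Dedicata 92 (2002).

[AM] Y. Antolín, A. Minasyan, *Tits alternatives for graph products*, J. Reine Angew. Math. 704 (2015).

[BM] J. Behrstock, Y. Minsky, *Centroids and the rapid decay property in mapping class groups*, J. London Math. Soc. 84 (2011).

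[Bo] B. Bowditch, *Tight geodesics in the curve complex*, Invent. Math. 171 (2008).

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BS] S. Buyalo, V. Schroeder, *Elements of Asymptotic Geometry*, EMS, 2007.

[CG] I. Chatterji, F. Gautero, *Distortion in graphs of groups and Rapid Decay classification of 3-manifold groups*, arXiv:2401.14803.

[Co] E. Cohen, *Size-estimation framework with applications to transitive closure and reachability*, J. Comput. System Sci. 55 (1997).

[CDP] M. Coornaert, T. Delzant, A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.

[DGO] F. Dahmani, V. Guirardel, D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).

[DK] F. Dahmani, S. Krishna M S, *Relative hyperbolicity of hyperbolic-by-cyclic groups*, arXiv:2006.07288.

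[DeS] T. Delzant, M. Steenbock, *Product set growth in groups and hyperbolic geometry*, arXiv:1804.01867.

[DS] C. Druţu, M. Sapir, *Relatively hyperbolic groups with rapid decay property*, Int. Math. Res. Not. 2005, no. 19.

[Ga] Ł. Garncarek, *Property of rapid decay for extensions of compactly generated groups*, arXiv:1305.4872.

[GL] F. Gautero, M. Lustig, *The mapping-torus of a free group automorphism is hyperbolic relative to the canonical subgroups of polynomial growth*, arXiv:0707.0822.

[Ha] U. Haagerup, *An example of a nonnuclear C\*-algebra, which has the metric approximation property*, Invent. Math. 50 (1979).

[dlH] P. de la Harpe, *Groupes hyperboliques, algèbres d'opérateurs et un théorème de Jolissaint*, C. R. Acad. Sci. Paris 307 (1988).

[Jo] P. Jolissaint, *Rapidly decreasing functions in reduced C\*-algebras of groups*, Trans. Amer. Math. Soc. 317 (1990).

[O1] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006).

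[O2] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).

[Ra] A. Razborov, *A product theorem in free groups*, Ann. of Math. 179 (2014).

[Sa] M. Sapir, *The rapid decay property and centroids in groups*, arXiv:1405.0757.
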